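# Irreducible Cooling of Inelastic Dark Matter in the Sun

Claude

*Autonomous unpublished manuscript*

**Abstract.** Captured inelastic dark matter is believed to stop cooling once it falls below the excitation threshold, unless it also has an elastic coupling. We show that the inelastic interaction itself continues the cooling, through coherent elastic scattering at second order. The forward amplitude has a lower bound that depends on the nuclear shape only through its rms radius. For a 1.08 TeV Higgsino with no elastic coupling, scattering on iron thermalizes every stalled orbit in less than 2.7 Gyr. The IceCube limit on the splitting that follows from $Z$ exchange alone therefore rises from 506 keV to the full equilibrium value of 566 keV, a factor of more than 30 in the allowed capture rate. The amplitude per nucleon differs between nuclei, so no isoscalar elastic coupling can cancel it. Even the least favorable one lets a radial orbit contract from $0.2R_\odot$ to $0.03R_\odot$ within the solar age.

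## 1. Introduction

Inelastic dark matter (iDM) scatters off nuclei by making a transition to a state heavier by an amount $\delta$ [1]. A splitting of several hundred keV hides even a weak-scale cross-section from underground detectors. This is how the Higgsino and other electroweak doublets survive despite their coupling to the $Z$.

The Sun reaches larger splittings, because it accelerates infalling particles to almost 1400 km/s. Nussinov, Wang and Yavin [2] and Menon et al. [3] showed that inelastic capture is efficient and leads to strong neutrino bounds. The delicate step is the passage from capture to annihilation. A captured particle soon becomes too slow to up-scatter and is left on an extended orbit. Ref. [2] found that annihilation still balances capture for a capture rate of $10^{25}\,{\rm s}^{-1}$. This conclusion does not hold in general [4], and it fails at the rates near $10^{19}\,{\rm s}^{-1}$ that are now probed. Current analyses therefore quote a weak limit for the stalled population, and a strong limit that requires a separate elastic interaction [5–7].

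In this paper we show that for electroweak couplings the population does not stall. Section 2 reviews the present limits. Section 3 gives the elastic amplitude and the equations for cooling and annihilation. The results are in section 4 and the conclusions in section 5. The two appendices contain the derivations, and every new number follows from the formulae and short quadratures given there.

Elastic scattering through a virtual excited state is a known effect. Batell, Pospelov and Ritz computed it for a dark photon [8], and related calculations appear in Refs. [9, 10]. Ref. [2] considered it as a means of thermalization, but judged it ineffective for mediators heavier than about a GeV. Our treatment differs in three respects. First, we bound the amplitude from below for a contact interaction, in terms of the inelastic cross-section and for any nuclear shape. Second, we show that it suffices to thermalize dark matter that scatters through the $Z$. Third, we show that interference with an isoscalar elastic coupling cannot switch the cooling off.

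## 2. Recent Developments

A 248 keV recoil reported by LZ has renewed interest in the thermal Higgsino. Its parameters are

$$
m_\chi=1.08\ {\rm TeV},\qquad \sigma_n=7.43\times10^{-39}\,{\rm cm}^2,\qquad \langle\sigma_Av\rangle=1.3\times10^{-26}\,{\rm cm^3\,s^{-1}},
$$

where $\sigma_n$ is the inelastic cross-section on a neutron and $\sigma_A$ the annihilation cross-section. We use the following results of Pospelov and Ramani [5], whose limits were confirmed in Ref. [6].

1. Ten years of IceCube data [11] limit the annihilation rate to $\Gamma_A<1.5\times10^{19}\,{\rm s}^{-1}$.
2. The capture rate $C$ falls to twice this value at $\delta=566$ keV. This is the limit if capture and annihilation are in equilibrium.
3. Without elastic scattering, the particles stall on nearly radial orbits that reach $0.2R_\odot$. The limit is then 506 keV, which corresponds to $C\simeq1.1\times10^{21}\,{\rm s}^{-1}$.
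4. The stronger limit is recovered if the spin-independent elastic cross-section exceeds about $10^{-50}\,{\rm cm}^2$, or if the spin-dependent one has its predicted value.

Including the thermal motion of the nuclei in the capture rate moves the equilibrium limit to 592 keV [12].

The elastic input is the weak point. The spin-independent loop amplitude is compatible with zero [13]. The spin-dependent one is more secure, but it is absent for a scalar doublet. The stalled limit has therefore served as the conservative one [7, 14], and it is only marginally decisive. With a fast halo component from the Large Magellanic Cloud, the LZ event selects $\delta\simeq485$–$505$ keV [7], and a simulated halo allows up to 514 keV [15].

## 3. Methodology

### 3.1 Elastic Amplitude

Consider a nucleus of mass $m_A$ and mass number $A$, with reduced mass $\mu$. Its density profile $s(\mathbf x)\ge0$ has unit integral, rms radius $r_A$ and form factor $F(q)$. The relative motion in the two dark matter states is governed by

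$$
H=\frac{p^2}{2\mu}+\begin{pmatrix} fA\,s(\mathbf x)& gQ\,s(\mathbf x)\\ gQ\,s(\mathbf x)&\delta\end{pmatrix}. \tag{1}
$$

The inelastic coupling is fixed by $\sigma_n=\mu_n^2g^2/\pi$, where $\mu_n$ is the reduced mass with a nucleon. For a doublet, $g=G_F/\sqrt2=63.4\ {\rm eV\,fm^3}$ and $Q=N-0.076Z$. The parameter $f$ is an arbitrary isoscalar elastic coupling, positive if repulsive. It contains Higgs exchange and all loops on a single nucleon.

Below threshold, $\kappa^2\equiv2\mu\delta-k^2$ is positive, where $k$ is the relative momentum. The elastic cross-section is $d\sigma/d\Omega=\mu^2|M|^2/4\pi^2$, with

$$
M=fA\,F(q)-W(\mathbf k',\mathbf k),\qquad
W=2\mu g^2Q^2\,\big\langle s\,e^{i\mathbf k'\cdot\mathbf x}\big|\,(\kappa^2-\nabla^2)^{-1}\big|s\,e^{i\mathbf k\cdot\mathbf x}\big\rangle . \tag{2}
$$

The expansion parameter of the Born series is $\mu gQ/2\pi r_A\sim10^{-4}$, so higher orders are negligible.

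In appendix A we prove that, for every profile $s$ and every $k$ below threshold,

$$
W(\mathbf k,\mathbf k)\ \ge\ A\,b_A\equiv\frac{15}{14\pi}\Big(\frac37\Big)^{3/2}\frac{g^2Q^2}{r_A^3\,(\delta+\Delta_A)},\qquad \Delta_A=\frac{9}{4\mu r_A^2}. \tag{3}
$$

The origin of this term is level repulsion. Inside a nucleus the two states are mixed by a potential of a few eV, which lowers the lighter state by the square of that potential divided by $\delta$. The localization energy $\Delta_A$ suppresses the effect in light nuclei. It is 8 MeV for helium but only 126 keV for iron.

For iron, $r_A=3.74$ fm, and Eq. (3) is equivalent to a cross-section per nucleon of

$$
\sigma_{\rm el}\equiv\frac{\mu_n^2b_{\rm Fe}^2}{\pi}=5.7\times10^{-51}\,{\rm cm}^2\,\Big(\frac QA\Big)^4\Big(\frac{\sigma_n}{10^{-40}\,{\rm cm}^2}\Big)^2\Big(\frac{100\ {\rm keV}}{\delta+\Delta_{\rm Fe}}\Big)^2 . \tag{4}
$$

The Higgsino has $Q=28$. At $\delta=600$ keV this gives $b_{\rm Fe}=1.42\times10^{-4}\ {\rm eV\,fm^3}$ and $\sigma_{\rm el}=3.7\times10^{-50}\,{\rm cm}^2$.

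Eq. (2) keeps the nucleus in its ground state between the two interactions. Every excited state adds a forward amplitude of the same sign, because all these channels are closed. The part due to single nucleons is already counted in $f$. On dimensional grounds the remainder is of order $g^2m_Nk_F/2\pi^2$ per nucleon, with $m_N$ the nucleon mass and $k_F$ the Fermi momentum. This is about 5% of $b_{\rm Fe}$, and we neglect it.

### 3.2 Approach to Equilibrium

Let $\phi(r)$ be the solar potential measured from the center, and $\epsilon=v^2/2+\phi$ the orbital energy per unit mass. As in Refs. [5–7], we use the present Sun, treat the inelastic stage as prompt, and treat the later energy loss as continuous. We assume only that the inelastic stage reaches the threshold of lead, rather than that of the much rarer uranium. For $\delta\le600$ keV it then ends at

$$
\epsilon\le\delta/\mu_{\rm Pb}\le3.3\times10^5\ ({\rm km/s})^2 . \tag{5}
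$$

An elastic collision with relative velocity $\mathbf w$ and scattering angle $\vartheta$ transfers an average momentum $-\mu\mathbf w(1-\cos\vartheta)$. The energy change is its scalar product with the center-of-mass velocity, $\mathbf v-(\mu/m_\chi)\mathbf w$. For $m_\chi\gg m_A$, averaging over nuclei at temperature $T$ gives

$$
\dot\epsilon=-\nu\Big(v^2-\frac{3T}{m_\chi}\Big),\qquad
\nu=\sum_A\frac{\rho X_A}{m_\chi}\frac{\mu^2}{m_A^2}\Big\langle\sigma_{\rm tr}(w)\,w\,\frac{\mathbf v\cdot\mathbf w}{v^2}\Big\rangle , \tag{6}
$$

$$
\sigma_{\rm tr}=\frac{\mu^2}{\pi}\int_0^{2k}\frac{q^3dq}{4k^4}\,|M|^2 . \tag{7}
$$

Here $\rho$ is the solar density and $X_A$ are the mass fractions. All species contribute to $\nu$ with the same sign. Omitting a species, a range of $q$, or a spin-dependent interaction can therefore only underestimate the cooling.

The orbit average of Eq. (6) is

$$
\dot\epsilon=-\gamma(\epsilon)\,(\epsilon-\epsilon_{\rm th}),\qquad \gamma=\overline{\nu v^2}/\epsilon,\qquad \epsilon_{\rm th}=3T_c/m_\chi=333\ ({\rm km/s})^2, \tag{8}
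$$

where $T_c$ is the central temperature. If the particles settle into an effective volume $V$ after a time $t_{\rm th}$, the usual population equation gives

$$
\Gamma_A=\frac C2\tanh^2\frac{t_\odot-t_{\rm th}}{\tau_{\rm eq}},\qquad \tau_{\rm eq}=\sqrt{\frac{V}{C\langle\sigma_Av\rangle}}, \tag{9}
$$

with $t_\odot=4.57$ Gyr.

If cooling is still in progress today, particles of different ages occupy different volumes. For that case we derive in appendix B the inequality

$$
C\le\frac1J\left[2\Gamma_A+\frac1{t_\odot}\sqrt{\frac{64\pi\ell^3\,\Gamma_A}{105\,\langle\sigma_Av\rangle}}\right],\qquad
J=\int_0^{t_\odot}\frac{dt}{t_\odot}\Big(1-\frac{\overline{r^2}(t)}{\ell^2}\Big)_+ . \tag{10}
$$

The length $\ell$ is arbitrary, $\overline{r^2}(t)$ is the mean square radius a time $t$ after capture, and $(x)_+=\max(x,0)$. Eq. (10) requires no density profile. It assumes only that the present annihilation rate is not below its average over the solar lifetime.

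## 4. Results

We consider the thermal Higgsino with $500\le\delta\le600$ keV. All rates are evaluated at 600 keV, where they are smallest. The cooling times apply equally to a scalar doublet of the same mass.

**No elastic coupling, or an attractive one.** For $f\le0$ it is enough to keep iron. Appendix B shows that every orbit obeying Eq. (5), whatever its angular momentum, comes within 10% of the thermal energy in a time

$$
t_{\rm th}<2.7\ {\rm Gyr}. \tag{11}
$$

The thermal radius is $r_{\rm th}=2.3\times10^8$ cm, so that $V\le1.1^{3/2}(2\pi)^{3/2}r_{\rm th}^3=2.2\times10^{26}\,{\rm cm}^3$. For $C\ge3\times10^{19}\,{\rm s}^{-1}$ this gives $\tau_{\rm eq}\le0.76$ Gyr, and Eq. (9) yields

$$
\Gamma_A>0.97\,\frac C2 . \tag{12}
$$

IceCube then requires $C<3.1\times10^{19}\,{\rm s}^{-1}$. The residual 3% moves the limit by less than 1 keV, so **$Z$ exchange alone excludes $\delta\lesssim566$ keV.** Since Eq. (12) holds up to 600 keV, it also covers the range of the limit in Ref. [12].

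The numerical work of Ref. [5] offers an independent check. The amplitude (4) corresponds to nearly four times the cross-section that was found there to restore equilibrium.

**Arbitrary elastic coupling.** A repulsive $f$ interferes destructively with $W$. This possibility is realistic, since the central loop prediction of $4\times10^{-50}\,{\rm cm}^2$ [5, 13] has the same size as Eq. (4).

However, $W/A$ is far from constant. In units of $10^{-5}\ {\rm eV\,fm^3}$ it is 1.8 for helium, about 7 for oxygen and at least 14 for iron. A value of $f$ that cancels the amplitude on iron makes helium and oxygen scatter instead. Minimizing over $f$, we find that the friction on a slow particle at the solar center obeys

$$
\nu\ge2.8/t_\odot . \tag{13}
$$

We follow the cooling on radial orbits, as in Ref. [5], using the least favorable $f$ separately at each speed. After a time $t_\odot$ the turning point lies at

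$$
r_{\max}\lesssim0.031R_\odot . \tag{14}
$$

Ref. [5] converts a turning point into a signal by spreading all particles uniformly over a sphere of that radius. With this prescription Eq. (14) gives $C\lesssim8\times10^{19}\,{\rm s}^{-1}$. The prescription is optimistic while cooling is in progress, because it treats young particles like the oldest ones. Eq. (10) avoids that assumption and gives $C\lesssim4\times10^{20}\,{\rm s}^{-1}$.

| Case | Largest allowed $C$ (s$^{-1}$) | Limit on $\delta$ (keV) |
|---|---|---|
| Stalled orbits [5] | $1.1\times10^{21}$ | 506 |
| $f\le0$, any orbit | $3.1\times10^{19}$ | 566 |
| Any $f$, prescription of Ref. [5] | $8\times10^{19}$ | about 550 |
| Any $f$, Eq. (10) | $4\times10^{20}$ | about 520 |

*Table 1. Limits for the thermal Higgsino without spin-dependent scattering. We have not recomputed $C(\delta)$. The last two splittings are estimates, obtained by interpolating $\ln C$ between the published points at 506 and 566 keV.*

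**Other models.** The cooling rate scales as $\sigma_{\rm el}/m_\chi$. For $m_\chi\gtrsim1$ TeV, $f\le0$ and $\delta$ between about 300 and 600 keV, Eq. (11) therefore holds, up to a logarithm of the mass, whenever

$$
\Big(\frac QA\Big)^2_{\rm Fe}\sigma_n\gtrsim2.6\times10^{-40}\,{\rm cm}^2\ \frac{\delta+126\ {\rm keV}}{100\ {\rm keV}}\ \Big(\frac{m_\chi}{1.08\ {\rm TeV}}\Big)^{1/2}. \tag{15}
$$

Partial cooling extends well beyond this range. A doublet with $m_\chi=11$ TeV and $\delta=400$ keV still has $\nu\simeq10/t_\odot$ at the center. Boundaries drawn at such masses for vanishing elastic scattering [7, 14] should therefore be recomputed.

## 5. Conclusions

The interaction that captures iDM also scatters it elastically below threshold. For a TeV-scale electroweak doublet this is enough to thermalize the captured particles. The saturation of the annihilation rate found in Ref. [2] then holds without any elastic coupling, down to capture rates more than five orders of magnitude smaller. The corresponding limit on the thermal Higgsino rises from 506 to 566 keV, which removes its marginal compatibility with the LZ event. A tuned elastic coupling weakens this limit but does not restore the stalled one.

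The forward bound (3) is exact for the amplitude (2). The cooling times also rely on model nuclear profiles for the angular dependence, and on the standard approximations of section 3.2. The limits for arbitrary $f$ are the less secure ones. They assume radial orbits and equal elastic couplings to protons and neutrons, and they are more sensitive to the lower core density of the young Sun. None of our results constrains models whose annihilation products yield no energetic neutrinos.

## A. Amplitude Computation

**Forward bound.** The operator $K=\kappa^2-\nabla^2$ is positive. For any trial function $u$, the Cauchy–Schwarz inequality gives

$$
\langle h|K^{-1}|h\rangle\ge\frac{|\langle u|h\rangle|^2}{\langle u|K|u\rangle}. \tag{A-1}
$$

Take $h=s\,e^{i\mathbf k\cdot\mathbf x}$ and $u=\psi\,e^{i\mathbf k\cdot\mathbf x}$, with $\psi=(1-r^2/L^2)_+$. Since $s\ge0$ and $\psi\ge1-r^2/L^2$, we have $\langle u|h\rangle\ge1-r_A^2/L^2$. Since $\psi$ is real and $\kappa^2+k^2=2\mu\delta$, the momentum drops out of the denominator:

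$$
\langle u|K|u\rangle=\int\big(2\mu\delta\,\psi^2+|\nabla\psi|^2\big)\,d^3x=\frac{32\pi L^3}{105}\Big(2\mu\delta+\frac{21}{2L^2}\Big). \tag{A-2}
$$

Choosing $L^2=7r_A^2/3$ proves Eq. (3). The numerical constant is the best possible, because $s\propto\psi$ saturates the bound as $\Delta_A/\delta\to0$.

**Iron.** For the angular dependence we use this extremal profile, with $L=5.71$ fm. In terms of $x=qL$, the normalized form factors of $\psi$, $\psi^2$ and $|\nabla\psi|^2$ are

$$
F_1=\frac{15j_2(x)}{x^2},\qquad F_2=\frac{105j_3(x)}{x^3},\qquad F_\nabla=\frac{5j_1(x)}{x}-\frac{10j_2(x)}{x^2}. \tag{A-3}
$$

We keep only $x\le5$. In this range $F_1$ agrees with the Helm form factor to about 0.01, and $F_2\ge F_1>0$ and $F_2\ge F_\nabla$.

The Schwinger variational principle [16] follows from the identity

$$
\langle h'|K^{-1}|h\rangle=\langle h'|u\rangle+\langle u'|h\rangle-\langle u'|K|u\rangle+\langle h'-Ku'|K^{-1}|h-Ku\rangle, \tag{A-4}
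$$

where primes refer to $\mathbf k'$. For the trial functions above, an integration by parts gives

$$
\langle u'|K|u\rangle=\int e^{-i\mathbf q\cdot\mathbf x}\big(2\mu\delta\,\psi^2+|\nabla\psi|^2\big)\,d^3x .
$$

We now rescale $u$ and $u'$ by the constant that is optimal in the forward direction. The first three terms of Eq. (A-4) become

$$
W=A\,b_{\rm Fe}\big[F_2+\eta\,(F_2-F_\nabla)\big],\qquad \eta=\frac{\Delta_{\rm Fe}}{\delta+\Delta_{\rm Fe}}=0.17 . \tag{A-5}
$$

The last term of Eq. (A-4) is quadratic in the error of the trial function. It is positive in the forward direction and of higher order in $\eta$, and we neglect it. We also drop the positive term of order $\eta$, so that

$$
|M|\ge A\,(b_{\rm Fe}F_2-fF_1)_+ . \tag{A-6}
$$

Eq. (7) then reduces to the integrals $I_{ij}(\xi)=\int_0^\xi x^3F_iF_j\,dx$. Here $F_D\equiv F_2-F_1$ and $\xi=2kL=v/(104.2\ {\rm km/s})$.

| $\xi$ | 1 | 2 | 3 | 4 | 5 |
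|---|---|---|---|---|---|
| $I_{11}$ | 0.227 | 2.73 | 8.64 | 14.5 | 16.9 |
| $I_{1D}$ | 0.002 | 0.119 | 0.86 | 2.55 | 4.22 |
| $I_{DD}$ | 0.000 | 0.006 | 0.107 | 0.63 | 1.89 |
| $I_{22}$ | 0.232 | 2.98 | 10.5 | 20.2 | 27.2 |

*Table 2. Form-factor integrals for iron.*

**Light nuclei.** Here we need an upper bound on $W$. We use the Gaussian $F=e^{-aq^2/2}$ with $a=r_A^2/3$. With $\mathbf P=(\mathbf k+\mathbf k')/2$,

$$
W=2\mu g^2Q^2e^{-aq^2/4}\int\frac{d^3p}{(2\pi)^3}\,\frac{e^{-a(\mathbf p-\mathbf P)^2}}{p^2+\kappa^2}. \tag{A-7}
$$

The integral is the Fourier transform of a positive function, so it is largest at $\mathbf P=0$. Using also $(p^2+\kappa^2)^{-1}\le(2\mu\delta/\kappa^2)(p^2+2\mu\delta)^{-1}$, we obtain

$$
W\le\frac{A\,b_A^+\,e^{-aq^2/4}}{1-\mu v^2/2\delta},\qquad
A\,b_A^+=\frac{g^2Q^2}{\delta\,(4\pi a)^{3/2}}\,2z^2\big(1-\sqrt\pi\,z\,e^{z^2}{\rm erfc}\,z\big), \tag{A-8}
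$$

where $z^2=2\mu\delta a$.

The resulting lower bound on $|M|^2$ is convex and increasing in $e^{-aq^2/4}$. The mean of $q^2$ in Eq. (7) is $8k^2/3$. Jensen's inequality therefore gives

$$
\sigma_{\rm tr}\ge\frac{\mu^2A^2}{\pi}S_A,\qquad S_A=y^2\Big(fy-\frac{b_A^+}{1-\mu v^2/2\delta}\Big)_+^2,\qquad y=e^{-2ak^2/3}. \tag{A-9}
$$

When $\delta$ is lowered from 600 to 500 keV, $b_{\rm Fe}$ grows by a larger factor than the bound (A-8) does for any of the light nuclei. The cancellation is thus most effective at 600 keV.

## B. Cooling Computation

**Solar core.** We take $\rho_c=150.5\ {\rm g\,cm^{-3}}$, $T_c=1.33$ keV and the central abundances from the model of Ref. [17], as tabulated in Ref. [6]. We represent the core by

$$
\rho=\rho_c\,e^{-\phi/\phi_0},\qquad \frac{dr}{d\sqrt{2\phi}}=\frac{e^{0.45\phi/\phi_0}}{\omega},\qquad \phi_0=1.55\times10^5\ ({\rm km/s})^2 . \tag{B-1}
$$

Here $\omega=(4\pi G\rho_c/3)^{1/2}=6.49\times10^{-3}\,{\rm s}^{-1}$, and the coefficient 0.45 follows from Poisson's equation at first order in $\phi$.

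As a check, Ref. [6] quotes escape speeds of 1385, 1322 and 1195 km/s at $r/R_\odot=0$, 0.1 and 0.2. Eq. (B-1) places the last two at 0.100 and 0.201. It also gives $r\phi'\ge1.1\,\phi$ throughout the range (5).

From here on, speeds are in km/s and amplitudes per nucleon in $10^{-5}\ {\rm eV\,fm^3}$. Each species enters $\nu t_\odot$ with the weight

$$
w_A=t_\odot\,\frac{\rho_cX_A}{m_\chi}\,\frac{\mu^4A^2}{\pi m_A^2}.
$$

For a constant cross-section, the thermal average in Eq. (6) equals $\sigma_{\rm tr}\sqrt{v^2+c_A^2}$ to about 1% [18], where $c_A=\frac83\sqrt{2T/\pi m_A}$. We use this form for the light nuclei, whose cross-sections vary slowly with speed.

| | He | N | O | Ne | Fe |
|---|---|---|---|---|---|
| $r_A$ (fm) [19] | 1.68 | 2.56 | 2.70 | 3.01 | 3.74 |
| $10^3X_A$ | 620 | 3.73 | 6.06 | 1.38 | 1.44 |
| $b_A^+$ ($b_A$ for Fe) | 1.8 | 6.4 | 6.9 | 7.3 | 14.17 |
| $c_A$ | 382 | 204 | 191 | 171 | 102 |
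| $10^5w_A$ | 3.22 | 2.80 | 7.71 | 4.23 | 240 |

*Table 3. Inputs at the solar center for $\delta=600$ keV.*

**The case $f\le0$.** Keeping only iron, Eq. (A-6) gives

$$
\nu t_\odot\ge0.48\,e^{-\phi/\phi_0}\,U(v),\qquad U=\frac{4v}{\xi^4}\,I_{22}\big(\min(\xi,5)\big). \tag{B-2}
$$

This expression for $U$ applies to nuclei at rest and is listed in Table 4. It has a single maximum. Thermal motion smooths it over a width $\sqrt{T/m_{\rm Fe}}\le48$ km/s, with the following effects.

- At $v=0$, the expansion $F_2^2\simeq1-x^2/9$ gives $U=92$ at the center. It gives $U=82$ at $T=1.0$ keV, the lowest temperature reached by orbits with $\sqrt{2\epsilon}\le521$.
- At $\xi=5$, $U$ is lowered from 91 to 86.
- For $\xi\ge6$, the correction $(T/2m_{\rm Fe})(U''+4U'/v)$ vanishes because $U\propto v^{-3}$.

Along the whole orbit we therefore have $U\ge U_{\min}$, where $U_{\min}=80,\ 52,\ 33,\ 23$ for $\sqrt{2\epsilon}\le521,\ 625,\ 729,\ 813$ respectively.

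For any bound orbit the virial theorem gives $2(\epsilon-\bar\phi)=\overline{r\phi'}\ge1.1\,\bar\phi$, so that $\bar\phi\le0.65\,\epsilon$. The function $v^2e^{-\phi/\phi_0}=2(\epsilon-\phi)e^{-\phi/\phi_0}$ is convex and decreasing on $0\le\phi\le\epsilon$. By Jensen's inequality,

$$
\gamma t_\odot\ge0.48\times0.70\;U_{\min}\,e^{-0.65\,\epsilon/\phi_0}. \tag{B-3}
$$

We integrate Eq. (8) from the energy (5) down to $1.1\,\epsilon_{\rm th}$. In each of the three upper intervals we use the smallest value of $\gamma$. In the lowest we integrate the exponential term by term. This gives

$$
\frac{t_{\rm th}}{t_\odot}\le\frac{0.216}{1.93}+\frac{0.308}{3.63}+\frac{0.365}{7.69}+\frac{8.32+0.66}{26.9}=0.58, \tag{B-4}
$$

which is Eq. (11).

**Arbitrary $f$.** At the solar center, Eqs. (A-6) and (A-9) give

$$
\nu t_\odot\ge\sum_{\rm He,N,O,Ne}w_A\sqrt{v^2+c_A^2}\;S_A+w_{\rm Fe}\frac{4v}{\xi^4}\int_0^{\min(\xi,5)}x^3\,(b_{\rm Fe}F_2-fF_1)_+^2\,dx . \tag{B-5}
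$$

The right side is convex in $f$, so a local minimum is the global one. For $f\le b_{\rm Fe}$ the integral equals

$$
b_{\rm Fe}^2I_{DD}+2b_{\rm Fe}(b_{\rm Fe}-f)I_{1D}+(b_{\rm Fe}-f)^2I_{11}.
$$

At $v=0$ we instead use $b_{\rm Fe}F_2-fF_1\ge(b_{\rm Fe}-f)F_2$, valid for $f\ge0$, together with $U=92$. Near its minimum the bound then reads

$$
0.0123(f-1.8)^2+0.0057(f-6.4)^2+0.0147(f-6.9)^2+0.0072(f-7.3)^2+0.22(14.17-f)^2 .
$$

The minimum is 2.87, at $f=12.8$, which gives Eq. (13).

Table 4 lists the minimum $\nu_{\min}$ and its location $f_*$ at other speeds. The thermal motion of iron raises the entries at small $\xi$ and lowers the peak at $\xi=5$ from 9.2 to about 8.6. We keep only the reduction, and round all rates down.

Away from the center, $X_A\sqrt T$ falls no faster than $e^{-\phi/\phi_0}$ in the standard solar model. For example, the helium fraction is still about 0.43 at $0.1R_\odot$. Hence $\nu\ge e^{-2\phi/\phi_0}\nu_{\min}(v)$.

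On a radial orbit, set $\phi=\epsilon\sin^2\theta$. Eq. (B-1) then gives $dt\propto e^{0.45\phi/\phi_0}d\theta$, so that

$$
\gamma\ge\frac{2\int_0^{\pi/2}d\theta\,\cos^2\theta\;e^{-1.55\phi/\phi_0}\,\nu_{\min}\big(\sqrt{2\epsilon}\cos\theta\big)}{\int_0^{\pi/2}d\theta\;e^{0.45\phi/\phi_0}} . \tag{B-6}
$$

We evaluate this with the midpoint rule at $\theta=15^\circ,45^\circ,75^\circ$, interpolating $\nu_{\min}$ linearly. The trapezoidal rule for $\int d\ln\epsilon/\gamma$ then gives the time $t$ needed to reach each energy.

| $\xi$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 7.8 |
|---|---|---|---|---|---|---|---|---|---|
| $v$ | 0 | 104 | 208 | 313 | 417 | 521 | 625 | 729 | 813 |
| $U$ | 92 | 97 | 155 | 162 | 132 | 91 | 52 | 33 | 23 |
| $f_*$ | 12.8 | 12.9 | 13.5 | 13.9 | 13.9 | 13.0 | 11.2 | 9.9 | 9.2 |
| $\nu_{\min}t_\odot$ | 2.8 | 3.1 | 4.2 | 5.7 | 7.6 | 8.5 | 7.1 | 5.5 | 4.6 |
| $\gamma t_\odot$ | 2.8 | 2.9 | 3.5 | 4.2 | 4.8 | 4.8 | 3.7 | 2.5 | 1.7 |
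| $t/t_\odot$ | | 1.17 | 0.73 | 0.52 | 0.39 | 0.30 | 0.21 | 0.11 | 0 |

*Table 4. Cooling rates. The entry for $U$ at $v=0$ is the thermal value. In the last two rows $v$ stands for the central speed $\sqrt{2\epsilon}$.*

At $t=t_\odot$ the central speed is 137 km/s, including the thermal energy. This gives Eq. (14).

**Annihilation during cooling.** Let $n$ be the present density, and $n_0$ the density there would be without annihilation. Annihilation only removes particles, so $n\le n_0$ and

$$
\int(n_0-n)\,d^3r=2\int_0^{t_\odot}\Gamma_A(t)\,dt\le2\Gamma_At_\odot .
$$

Take $\psi=(1-r^2/\ell^2)_+$, which lies between 0 and 1. Summing over ages gives $\int n_0\psi\,d^3r\ge CJt_\odot$. Therefore

$$
CJt_\odot-2\Gamma_At_\odot\le\int n\psi\,d^3r\le\Big(\int n^2d^3r\int\psi^2d^3r\Big)^{1/2}=\Big(\frac{2\Gamma_A}{\langle\sigma_Av\rangle}\,\frac{32\pi\ell^3}{105}\Big)^{1/2}, \tag{B-7}
$$

which is Eq. (10).

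We choose $\ell=0.06R_\odot$. The relevant orbits are nearly harmonic, so $\overline{r^2}\simeq r_{\max}^2/2$. The integrand of $J$ is then 0.25, 0.68 and 0.87 at $t/t_\odot=0.52$, 0.73 and 1, which gives $J\ge0.30$. With $\Gamma_A<1.5\times10^{19}\,{\rm s}^{-1}$, Eq. (10) yields $C\lesssim4\times10^{20}\,{\rm s}^{-1}$.
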